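\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}\ }
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vortices on degenerating surfaces]{Length of necks and Gromov compactness for symplectic vortices on degenerating surfaces}
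\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov compactness for symplectic vortices in a closed Hamiltonian manifold, for any compact connected Lie group, on Riemann surfaces that degenerate to a nodal surface. The area forms need not decay exponentially along the necks, and area may be lost there. Hyperbolic, Bergman and flat metrics are all allowed. The necks converge to paths of finite length along which the holonomy is driven by the moment map, and these paths account for all energy that is lost. The main ingredient is a length estimate for rotationally symmetric vortices that is independent of the area form. It also gives the existence of limits at punctures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G$ be a compact connected Lie group, and let $(M,\omega,\mu)$ be a closed Hamiltonian $G$-manifold with an invariant compatible almost complex structure $J$. The \emph{symplectic vortex equations}
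\begin{equation}\label{vortex}
\bar\del_{J,A}(u)=0,\qquad F_A+\mu(u)\,\Omega=0
\end{equation}
of \cite{CGS,Mu} concern a connection $A$ on a principal $G$-bundle over a Riemann surface with area form $\Omega$, and a section $u$ of the associated bundle with fiber $M$. If the surface and $\Omega$ are fixed, the solutions of bounded energy are compact up to sphere bubbling. This is due to Cieliebak, Gaio, Mundet i Riera and Salamon \cite{CGMS} for aspherical targets, to Mundet i Riera \cite{Mu} for $G=S^1$, and to Ott \cite{Ott} in general.

For $G=S^1$, Mundet i Riera and Tian \cite{MT} let the surface degenerate and found that chains of gradient lines of $\mu$ appear at the nodes; see Xu \cite{Xu} for bordered surfaces. Song \cite{Song} studied such degenerations for Yang--Mills--Higgs fields and arbitrary $G$. For vortices he deduced that the necks carry no energy and give rise to gradient lines. In \cite{MT,Song} the area form decays exponentially along the necks, so that the connection is exponentially close to a flat one. This rules out the hyperbolic metric, the Bergman metric, and flat tori of area one. At the other extreme, ends of infinite area were treated in \cite{Ven,CW}, assuming that $0$ is a regular value of $\mu$.

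Here we prove a compactness theorem for arbitrary $G$ and degenerating surfaces in which no rate of decay is imposed on the area forms (Theorem~\ref{thm:main}). Nothing is assumed about the action or about the values of $\mu$. The curvature now interacts with the section along the whole neck, and the difficulty is to show that the section cannot travel arbitrarily far there. This is done in Theorem~\ref{thm:length}.

\smallskip

We fix some notation. We identify $\g^*$ with $\g$ by an invariant inner product, and let $\tf\subset\g$ be the Lie algebra of a maximal torus. An element $\xi\in\g$ generates a vector field $X_\xi$, and $\mu_\xi=\langle\mu,\xi\rangle$ satisfies $d\mu_\xi=\iota(X_\xi)\omega$. Thus $JX_\xi$ is the gradient of $\mu_\xi$ for the metric $\omega(\cdot,J\cdot)$. The fixed sets of $h\in G$ and $\xi\in\g$ are denoted by $M^h,\g^h$ and $M^\xi,\g^\xi$. Differences of points or vectors refer to an equivariant isometric embedding of $M$ in an orthogonal representation \cite{MoS}. Area forms are smooth and nonnegative, and may vanish. The energy of a vortex is
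\[
E(A,u)=\tfrac12\|d_Au\|_{L^2}^2+\int|\mu(u)|^2\,\Omega .
\]

Let $S^1=\R/\mathbb Z$. On a cylinder $I\times S^1$ with $\Omega=\rho\,ds\wedge dt$ we always use a temporal gauge $A=\Psi\,dt$. Then \eqref{vortex} reads
\begin{equation}\label{temporal}
\del_su+J\bigl(\del_tu+X_\Psi(u)\bigr)=0,\qquad \del_s\Psi+\rho\,\mu(u)=0,
\end{equation}
and $|d_Au|^2=2|\del_su|^2$. Solutions independent of $t$ lead to the following notion. Given a continuous function $r\ge0$ on an interval, a \emph{trajectory of weight $r$} is a curve $(x,\beta)$ in $M\times\g$ with
\begin{equation}\label{ode}
\dot x=-JX_\beta(x),\qquad \dot\beta=-r\,\mu(x).
\end{equation}
For $r=0$ this is a negative gradient line of $\mu_\beta$. For constant $r>0$ it is a gradient line of a Lagrange multiplier functional, compare \cite{SX}. We write $\ell(x)$ for the length of $x$.

\begin{theorem}[Length estimate]\label{thm:length}
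There are constants $C,\gamma>0$ such that every trajectory $(x,\beta)$, of any weight and on any compact interval $I$, satisfies
\[
\ell(x)\le C\,\max_{\del I}|\mu(x)|^\gamma .
\]
In particular, $\ell(x)$ is bounded independently of $I$, $r$ and $\beta$.
\end{theorem}

The \emph{profile} of a vortex on $I\times S^1$ is the path $s\mapsto(u(s,0),h(s),a(s))$ in $M\times G\times\R$. Here $h(s)$ is the holonomy of the loop $t\mapsto(s,t)$, and $a(s)$ is the area of the part of $I\times S^1$ to the left of this loop. A change of temporal gauge acts on the profile by a constant element of $G$.

\begin{theorem}[Limits at punctures]\label{thm:puncture}
Let $\rho\ge0$ be integrable on $[0,\infty)\times S^1$ and bounded with all its derivatives, and let $|\del_t\rho|\le Ke^{-\sigma s}$ for some $K,\sigma>0$. Then every solution of \eqref{temporal} of finite energy satisfies
\[
\int_0^\infty\max_t|\del_su|\,ds<\infty,
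\]
and $(u(s,0),h(s))$ converges to a pair $(x,h)$ with $hx=x$. If $\int s\rho\,ds\,dt=\infty$, as for a hyperbolic cusp, then $x$ is a critical point of $|\mu|^2$.
\end{theorem}

For area forms that extend smoothly over the puncture, the existence of the limit is known from \cite{Ott,MT,Song,CS}.

We now describe the domains. Let $S$ be a closed Riemann surface, possibly disconnected, with finitely many points removed. Fix disjoint holomorphic cylindrical ends $[0,\infty)\times S^1$ at the punctures and group some of them in pairs. Let $j_\nu$ be complex structures on $S$ that are standard on the ends and converge smoothly to the given one. For each pair choose $T_\nu\to\infty$, truncate both ends at $s=T_\nu$, and identify them by $(s,t)\sim(T_\nu-s,-t)$. We say that the resulting surfaces $\Sigma_\nu$ \emph{degenerate to $S$}. Their \emph{necks} are the glued cylinders and the unpaired ends; for the latter we put $T_\nu=\infty$. On a neck we write $d(s)=\min\{s,T_\nu-s\}$.

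By Deligne--Mumford compactness, any sequence of smooth stable curves of fixed type, punctured at the marked points, has a subsequence of this form. The necks may be taken to be plumbing annuli, or hyperbolic collars and cusps \cite[Ch.\,IV]{Hum}.

\begin{definition}
Area forms $\Omega_\nu$ on $\Sigma_\nu$, written as $\rho_\nu\,ds\wedge dt$ on the necks, are \emph{admissible} if the following holds.
\begin{description}[leftmargin=0.7cm]
\item[(A1)] The total areas are bounded, and $\Omega_\nu$ converges to a form $\Omega$ in $C^\infty_{\rm loc}(S)$.
\item[(A2)] The sequence $\rho_\nu$ is bounded in $C^k$ for every $k$, and $\rho_\nu(s_\nu,t_\nu)\to0$ whenever $d(s_\nu)\to\infty$.
\item[(A3)] There are $K,\sigma>0$ with $|\del_t\rho_\nu|\le Ke^{-\sigma d}$ for all $\nu$.
\end{description}
\end{definition}

\begin{remark}
The following are admissible, after passing to a subsequence.
\begin{enumerate}[leftmargin=1cm]
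\item The area forms of \cite{MT,Song}, for which $\rho_\nu=O(e^{-4\pi d})$.
\item Hyperbolic area forms. On collars and cusps, $\rho_\nu$ has the form $l^2/\cos^2(l(s-c))$ or $(s-c)^{-2}$, and it is $O((1+d)^{-2})$.
\item The Bergman forms $\frac i2\sum\theta_j\wedge\bar\theta_j$, where $\theta_j$ is an orthonormal basis of holomorphic $1$-forms. Indeed, by Fourier expansion the coefficient of $\theta_j$ on a neck is a constant of size $O(T_\nu^{-1/2})$ plus a holomorphic function of size $O(e^{-2\pi d})$. In genus one these are the flat metrics of area one.
\end{enumerate}
\end{remark}

Bubbles are recorded by enlarging $S$. A \emph{refinement} presents a subsequence of $\Sigma_\nu$ as degenerating to a new surface. It is obtained by finitely many moves of two kinds.
\begin{description}[leftmargin=0.7cm]
\item[(R1)] Split a neck at $s_\nu$, where $d(s_\nu)\to\infty$. This adds a component $\R\times S^1$.
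\item[(R2)] Rescale holomorphic coordinates centered at points $z_\nu\to z\in S$ by factors tending to infinity. This punctures $S$ at $z$, and adds a component $\C$ and a neck.
\end{description}
In (R2) one first shortens the ends so that they avoid $z$, and arranges by diffeomorphisms converging to the identity that $z_\nu=z$ and that $j_\nu$ is independent of $\nu$ near $z$. Both moves preserve each of (A1)--(A3), and $\Omega$ vanishes on the new components.

\begin{definition}[Nodal vortices]
A \emph{connecting path} is a Lipschitz path $(x,h,a)\colon[0,1]\to M\times G\times\R$ such that, almost everywhere,
\begin{equation}\label{path}
hx=x,\qquad \dot a\ge0,\qquad h^{-1}\dot h=\dot a\,\mu(x),\qquad \dot x\in\{JX_\xi(x)\mid\xi\in\g\}.
\end{equation}
A \emph{nodal vortex} is a vortex $(A,u)$ of finite energy on $(S,\Omega)$, together with a connecting path for every neck, subject to the following condition.
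\begin{description}[leftmargin=0.7cm]
\item[(Connectedness)] Up to the action of $G$, the pair $(x(0),h(0))$ is the limit of $(A,u)$ at the first end of the neck in the sense of Theorem~\ref{thm:puncture}. Likewise $(x(1),h(1)^{-1})$ is the limit at the second end, if there is one.
\end{description}
\end{definition}

\begin{theorem}[Gromov compactness]\label{thm:main}
Let $\Sigma_\nu$ degenerate to $S$, with admissible area forms. Let $(A_\nu,u_\nu)$ be vortices on principal $G$-bundles over $\Sigma_\nu$ with $\sup_\nu E(A_\nu,u_\nu)<\infty$. After passing to a subsequence and a refinement, there is a nodal vortex with the following properties.
\begin{description}[leftmargin=0.7cm,itemsep=0.5ex]
\item[(Map)] Up to bundle isomorphisms, $(A_\nu,u_\nu)$ converges to $(A,u)$ in $C^\infty_{\rm loc}(S)$.
\item[(Neck)] Let $R_\nu\to\infty$ sufficiently slowly. On the part $\{d\ge R_\nu\}$ of each neck, $|d_{A_\nu}u_\nu|$ tends to zero uniformly. In suitable gauges and parametrizations, the profiles of these parts converge uniformly to the connecting path.
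\item[(Energy)] $\displaystyle\lim_{\nu\to\infty}E(A_\nu,u_\nu)=E(A,u)+\sum_{\rm necks}\int_0^1|\mu(x)|^2\,da$.
\item[(Stability)] Every added component on which $d_Au\equiv0$ has at least three punctures.
\end{description}
\end{theorem}

For the two most common choices of area forms we can say more. A \emph{chain} is a path which, up to monotone reparametrization, is a concatenation of finitely many \emph{links}. A link is the $M$-component of a trajectory on an arbitrary interval, completed by its endpoints. These exist by Theorem~\ref{thm:length}.

\begin{theorem}[Structure of necks]\label{thm:chains}
Consider one neck in Theorem~\ref{thm:main}. In both of the following cases $a$ and $h$ are constant and $x$ is a chain.
\begin{enumerate}[leftmargin=1cm]
\item Suppose $\rho_\nu\le Ke^{-\sigma d}$. Then there are commuting orthonormal vectors $\xi_1,\dots,\xi_k\in\g^h$ such that each link is a negative gradient line of some $\mu_{\xi_j}$ contained in $M^h\cap M^{\xi_1}\cap\dots\cap M^{\xi_{j-1}}$.
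\item Suppose the neck is part of a hyperbolic collar or cusp. Then each link comes from a trajectory in $M^h\times\g^h$ of weight $0$, $s^{-2}$ or $\cos^{-2}s$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) sharpens the descriptions of necks in \cite{MT,Song}, and several vectors $\xi_j$ are needed in general. Let $S^1\times S^1$ act on $S^2\times S^2$. On $\R\times S^1$ take $\Omega_\nu=0$ and $\Psi_\nu=(\nu^{-1},\nu^{-2})$, and let $u_\nu$ be a negative gradient line of $\mu_{\Psi_\nu}$ that crosses both equators at $s=\nu^3$. The connecting path runs along half a meridian of the second sphere, then a whole meridian of the first, then the remaining half. It is not a broken gradient line of any single $\mu_\xi$.
\end{remark}

\begin{remark}
The neck term in (Energy) can be positive, as constant curvature connections on degenerating flat tori show when $G=S^1$ and $M$ is a point. Differentiating $hx=x$ gives $\dot aX_{\mu(x)}(x)=h^{-1}\dot x-\dot x$. The left side is fixed by $h$ and the right side is orthogonal to the fixed vectors, so both vanish. Hence the measure $da$ is carried by the times at which $x$ is a critical point of $|\mu|^2$.
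\end{remark}

\begin{remark}
Condition (A3) restricts only the angular dependence of $\rho_\nu$. If no area is lost, it is not needed for the energy identity (Proposition~\ref{prop:noA3}). We do not know whether the necks have bounded length without it. The theorems concern sequences of smooth vortices, and we do not address which nodal vortices occur as limits.
\end{remark}

Section~\ref{sec:length} contains the proof of Theorem~\ref{thm:length}. In Section~\ref{sec:cyl} we approximate vortices on long cylinders by trajectories and deduce Theorem~\ref{thm:puncture}. The refinement is constructed in Section~\ref{sec:bubble}, and Theorems~\ref{thm:main} and~\ref{thm:chains} are proved in Section~\ref{sec:gromov}.

\section{Length estimate}\label{sec:length}

We prove Theorem~\ref{thm:length} by induction on $\dim G$. After normalizing $\beta$, the system \eqref{ode} becomes a gradient flow in which the two factors move at unrelated speeds, so the \L ojasiewicz gradient inequality does not apply directly. We combine partial gradient inequalities with a reduction to fixed point sets.

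In this section and the next, $I$ is a compact interval, $s_*$ is its midpoint, and $d(s)=\dist(s,\del I)$. The constants $C>0$ and $0<\gamma\le\frac12$ may change from line to line, but never depend on $I$ or on the weight. Trajectories are preserved by $G$, by translations, and by the rescalings
\[
(x(s),\beta(s),r(s))\mapsto(x(cs),c\beta(cs),c^2r(cs)),\qquad c\neq0 .
\]

\subsection{Reduction to fixed point sets}

\begin{lemma}\label{lem:shadow}
For every $\kappa>0$ there are $\eps,C>0$ with the following property. Let $(y,b)$ be a trajectory on $I$ of weight $r$, with $\int r\le1$. Let $(x,\beta)\colon I\to M\times\g$ be a $C^1$ curve with $|\beta|\le\eps$, and put
\[
\Delta=|x-y|+|\beta-b|,\qquad \mathcal E=|\dot x+JX_\beta(x)|+|\dot\beta+r\mu(x)| .
\]
Suppose that $\Delta(s_*)\le\theta e^{-\kappa d(s_*)}$ and that $\int_{I'}e^{\kappa d}\mathcal E\le\theta$ for all subintervals $I'$ of length at most $1$. Then $\Delta\le C\theta e^{-\kappa d}$ on $I$.
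\end{lemma}

\begin{proof}
For $\eps\le1$ the function $\Delta'=|x-y|+\eps^{-1}|\beta-b|$ satisfies
\[
|\dot\Delta'|\le C_0(\eps+r/\eps)\Delta'+\mathcal E/\eps,
\]
with $C_0$ independent of $\eps$. Choose $C_0\eps\le\kappa/2$. By Gronwall's inequality,
\[
\Delta(s)\le Ce^{\kappa|s-s_*|/2}\Delta(s_*)+C\Bigl|\int_{s_*}^se^{\kappa|s-s'|/2}\mathcal E(s')\,ds'\Bigr|.
\]
The claim follows since $d(s')=d(s)+|s-s'|$ for $s'$ between $s_*$ and $s$.
\end{proof}

Let $\Sph$ be the unit sphere of $\g$, let $\xi\in\Sph$, and let $N$ be a component of $M^\xi$. Then $N$ is an almost complex submanifold, invariant under the centralizer $G^\xi$, and $\mu(N)\subset\g^\xi$. Hence $N\times\g^\xi$ is invariant under \eqref{ode}. Moreover $N$ is a nondegenerate critical manifold of $\mu_\xi$.

Write a point $x$ near $N$ as $\exp_{\pi(x)}z$ with $z$ normal to $N$, and split $z=z_++z_-$ according to the sign of the Hessian of $\mu_\xi$. For $\beta\in\g^\xi$ near $\xi$, the field $X_\beta$ is tangent to $N$ and $C^1$-close to $X_\xi$. Therefore
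\begin{equation}\label{normal}
|z|\le C|X_\beta(x)|\qquad\text{for $x$ near $N$ and $\beta\in\g^\xi$ near $\xi$.}
\end{equation}
We also note that a point of an adjoint orbit nearest to a given $\eta\in\g$ commutes with $\eta$.

\begin{lemma}\label{lem:reduce}
For every adjoint orbit $\mathcal O\subset\Sph$ there are $\eps,\kappa,C>0$ with the following property. Let $\xi\in\mathcal O$, and let $(x,\beta)$ be a trajectory on $I$ of weight $r$ with
\[
\beta(s_*)\in\g^\xi,\qquad|\beta-\xi|\le\eps,\qquad\int r\le\eps,\qquad\theta:=\max|X_\beta(x)|\le\eps .
\]
Then there is a trajectory $(y,b)$ of weight $r$ in $M^\xi\times\g^\xi$ with $b(s_*)=\beta(s_*)$ and $|x-y|+|\dot x-\dot y|\le C\theta e^{-\kappa d}$.
\end{lemma}

\begin{proof}
By equivariance we may fix $\xi$. As $|X_\xi(x)|\le C\eps$, the curve $x$ stays within $C\eps$ of a component $N$ of $M^\xi$. Let $2\kappa>0$ be a lower bound for the absolute values of the normal eigenvalues of the Hessian, and put $Z=\max e^{\kappa d}|z|$. Split $\beta=\beta^0+\beta^1$ with $\beta^0\in\g^\xi$ and $\beta^1\perp\g^\xi$. Since $\beta^1(s_*)=0$ and $|\dot\beta^1|\le Cr|z|$, we have $|\beta^1|\le C\eps Ze^{-\kappa d}$. The field $JX_{\beta^0-\xi}$ is tangent to $N$ and has $C^1$-norm $O(\eps)$. Linearizing along $N$, we get
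\[
\pm\frac{d}{ds}|z_\pm|\le-2\kappa|z_\pm|+C\eps Ze^{-\kappa d}.
\]
Integrate from the left endpoint for $z_+$ and from the right endpoint for $z_-$. Using \eqref{normal} for $\beta^0$ at the endpoints, we obtain
\[
Z\le C\max_{\del I}|z|+C\eps Z\le C\theta+C\eps Z .
\]
Thus $Z\le C\theta$ if $\eps$ is small.

The curve $(\pi(x),\beta^0-\xi)$ now solves \eqref{ode} up to an error $\mathcal E\le C(1+r)\theta e^{-\kappa d}$. Let $(y,b-\xi)$ be the trajectory with the same value at $s_*$. It lies in $N\times\g^\xi$, so $(y,b)$ is a trajectory too. Lemma~\ref{lem:shadow} gives $|x-y|+|\beta-b|\le C\theta e^{-\kappa d}$, and \eqref{ode} then bounds $|\dot x-\dot y|$.
\end{proof}

\subsection{Gradient inequalities}

On $M\times\Sph$ consider the functions
\[
f(x,\eta)=\langle\mu(x),\eta\rangle,\qquad P=|X_\eta(x)|,\qquad Q=|\mu(x)-f\eta| .
\]
Here $P$ and $Q$ are the norms of the two partial gradients of $f$. Both are Lipschitz. We use three known facts.

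First, the set $\mathcal B=\{\mu(x)\mid X_{\mu(x)}(x)=0\}$ is a finite union of adjoint orbits \cite[\S3]{Kir}. So the critical values of $f$ lie in the finite set
\[
\mathcal C=\{0\}\cup\{\pm|b|\mid b\in\mathcal B\}.
\]
At a critical point with $f\ne0$ we have $\mu(x)=f\eta\in\mathcal B$, so $\eta$ lies on one of finitely many orbits, which we call \emph{special}. We put $\delta(\tau)=\dist(\tau,\mathcal C)$.

Second, by the normal form of Marle and Guillemin--Sternberg, a neighborhood of the orbit of any $p\in M$ is equivariantly diffeomorphic to a neighborhood of the zero section in a vector bundle $G\times_{G_p}(\mathfrak m\oplus V)$, with $\mathfrak m\subset\g$, such that
\begin{equation}\label{mgs}
\mu([k,y,z])=\Ad_k\bigl(\mu(p)+y+\mu_V(z)\bigr),
\end{equation}
where $\mu_V$ is homogeneous quadratic. In particular $\mu$ is real analytic in suitable charts. The idea of using this to obtain \L ojasiewicz inequalities is due to Duistermaat; see Lerman \cite{Ler}.

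Third, if $\phi,\psi$ are continuous subanalytic functions on a compact subanalytic set and $\phi$ vanishes wherever $\psi$ does, then $|\phi|\le C|\psi|^\gamma$. This is the \L ojasiewicz inequality \cite[Thm.\,6.4]{BM}.

\begin{lemma}\label{lem:loj}
There are $\eps,C,\gamma>0$ such that the following holds on $M\times\Sph$ for all $c\in\mathcal C$ with $c\ge0$.
\begin{enumerate}[leftmargin=1cm]
\item If $|f|\ge c$ and $Q+|f|-c\le\eps$, then $|f|-c\le CP\,(Q+|f|-c)^\gamma$.
\item If $\delta(f)=c-|f|$, then $\delta(f)\le C(P^2+Q^2)$.
\item If $P+Q\le\eps$, then there is a critical point of $f$ within distance $C(P+Q)^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\eta$ by $-\eta$, we may assume $f\ge0$. By compactness all statements are local. Part (iii) is the \L ojasiewicz inequality in an analytic chart.

(i) In the model \eqref{mgs}, let $Y$ generate the flow $[k,e^\tau y,e^{\tau/2}z]$. Then $Y(p)=0$ and $d\mu(Y)=\mu-\Ad_k\mu(p)$. Pairing with $\eta$ gives
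\[
f(x,\eta)\le|\mu(p)|+P\,|Y(x)|\qquad\text{for all $x$ near $p$ and all $\eta$.}
\]
On the compact set $Z=\{Q=0,\ f=c\}$ we have $|\mu|=c$. Hence the function $\phi=(f-c)/P$ on $\{f>c\}$ is defined and bounded near $Z$, and tends to zero at every point of $Z$. In an analytic chart, replace $P$ by the comparable Euclidean norm of $d\mu_\eta$. The closure of the graph of $\phi$ over a small closed ball is then compact and semianalytic. On it the coordinate $\phi$ vanishes wherever $Q^2+(f-c)^2$ does, and the \L ojasiewicz inequality gives (i).

(ii) It suffices to work near a critical point $(p,\xi)$ with $f=c>0$. After acting by an element of $G$ near the identity, we may assume $\eta\in\g^\xi$. On the component of $M^\xi$ through $p$ we have $\mu_\xi=c$ and $d\mu_\xi=0$. So \eqref{normal} gives $|\mu(x)|\ge\mu_\xi(x)\ge c-CP^2$. Finally $f=(|\mu|^2-Q^2)^{1/2}\ge|\mu|-Q^2/|\mu|$.
\end{proof}

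\subsection{Proof of Theorem~\ref{thm:length}}

The same induction will give a statement about the directions of limits of trajectories. For $\Lambda\ge1$ define a continuous norm on $TM$ by
\[
\|v\|_\Lambda=\min_{\zeta\in\g}\bigl(|v-JX_\zeta|+|\zeta|/\Lambda\bigr),
\]
and let $\ell_\Lambda\le\ell$ be the corresponding length.

\begin{proposition}\label{prop:direction}
The supremum of $\ell_\Lambda(x)$ over all trajectories of all weights tends to zero as $\Lambda\to\infty$.
\end{proposition}

Both statements are trivial if $\dim G=0$. We assume them for all groups of smaller dimension, acting on any closed Hamiltonian manifold.

\step{1} \emph{We may assume that $\beta$ has no zeros.} Where $\beta\ne0$, put $\eta=\beta/|\beta|$ and $q=r/|\beta|$, and evaluate $f,P,Q$ at $(x,\eta)$. Then
\begin{equation}\label{tworates}
|\dot x|=|\beta|P,\qquad\dot\eta=-q(\mu-f\eta),\qquad\dot f=-|\beta|P^2-qQ^2 .
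\end{equation}
So $f$ is nonincreasing and $P|\dot x|\le-\dot f$. We call the decrease of $f$ over an interval its \emph{drop}.

Since $\frac d{ds}\langle\mu(x),\beta\rangle\le-|\dot x|^2$, the curve $x$ is constant between any two zeros of $\beta$. Let $s_0$ be the left endpoint of $I$, and suppose $s_1>s_0$ is the first zero. Then $\beta(s)=\int_s^{s_1}r\mu(x)$, so $f\to|\mu(x(s_1))|$ as $s\uparrow s_1$. Hence $|\mu(x(s_1))|\le|\mu(x(s_0))|$. The estimates on $[s_0,s]$ for $s<s_1$ therefore give the required ones on $[s_0,s_1]$. The last zero is handled by reversing time.

\step{2} \emph{There is a constant $C_1$ with the following property. Consider an interval with $\int q\le1$ and drop at most $D>0$. If $P$ takes a value $P_0\ge C_1\sqrt D$ there, then $P\ge P_0/2$ on the whole interval.}

By \eqref{tworates} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eta}
\int|\dot\eta|\le\sqrt D .
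\end{equation}
As long as $P\ge P_0/2$, the point $x$ moves by at most $2D/P_0\le2\sqrt D/C_1$. Since $P$ is Lipschitz, it changes by less than $P_0/2$ if $C_1$ is large.

\step{3} Choose finitely many orbits $\mathcal O_i\subset\Sph$, including the special ones, whose $\eps_i/2$-neighborhoods cover $\Sph$. Here $\eps_i\le1$ is the constant of Lemma~\ref{lem:reduce}. Note that $|\dot\beta|\le Cq|\beta|$ and that $\int q$ is invariant under rescaling. So there is $0<\eps_*\le\frac12$ such that on any interval with $\int q\le2\eps_*$, rescaled to make $|\beta(s_*)|=1$, both $|\beta-\beta(s_*)|$ and $\int r$ are at most $\min\eps_i/2$. We call such intervals \emph{short}. We claim that \emph{on a short interval $I$ with drop $D$,}
\begin{equation}\label{short}
\ell(x)\le C\theta^\gamma,\qquad\text{where }\ \theta=\sqrt D+\max_{\del I}Q+\max_I\delta(f).
\end{equation}

If $D=0$ then $x$ is constant. Fix $D_0>0$ with $2C_1\sqrt{D_0}\le\min\eps_i$, and suppose first that $0<D\le D_0$. If $P\ge C_1\sqrt D$ somewhere, then $\ell(x)\le C\sqrt D$ by Step~2. So assume $P\le C_1\sqrt D$ throughout. Then Lemma~\ref{lem:reduce} applies to any $\mathcal O_i$ within $\eps_i/2$ of $\eta(s_*)$, with $\xi\in\mathcal O_i$ a nearest point. It yields a trajectory $(y,b)$ in $N\times\g^\xi$, for a component $N$ of $M^\xi$.

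Let $H$ be the closure of $\exp(\R\xi)$. The group $G^\xi/H$ has smaller dimension than $G$ and acts on $N$. Its moment map is the component of $\mu$ orthogonal to the Lie algebra of $H$, and $(y,b)$ projects to a trajectory for this action. Up to conjugation only finitely many such actions occur. The induction hypothesis gives
\begin{equation}\label{induct}
\ell(x)\le\ell(y)+C\sqrt D\le C\Bigl(\sqrt D+\max_{\del I}|\mu(x)-\mu_\xi(x)\xi|\Bigr)^\gamma .
\end{equation}
In particular $\ell(x)\le C$. By subdivision, $\ell(x)\le C$ on all short intervals, whatever their drop.

It remains to deduce \eqref{short} from \eqref{induct} when $\theta$ is small. In that case $f$ stays within $\theta$ of a single $c\in\mathcal C$. If $c=0$, then $|\mu(x)|\le|f|+Q\le\theta$ on $\del I$, and we are done. If $c\ne0$, then by Lemma~\ref{lem:loj}(iii) at an endpoint and by \eqref{eta}, we can take $\xi$ on a special orbit with $|\eta-\xi|\le C\theta^\gamma$ on $I$. Then $|\mu-\mu_\xi\xi|\le Q+C\theta^\gamma$, and \eqref{short} follows.

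\step{4} \emph{Proof of Theorem~\ref{thm:length}.} Put $m=\max_{\del I}|\mu(x)|$. By monotonicity, $|f|\le m$ on $I$. Cut $I$ into consecutive intervals $B_1,\dots,B_n$ with $\int_{B_k}q=\eps_*$ for $k<n$ and $\int_{B_n}q\le\eps_*$. For $k<n$ let $t_k\in B_k$ minimize $Q$. By \eqref{tworates}, $\eps_*Q(t_k)^2$ is at most the drop on $B_k$. The points $t_k$ cut $I$ into short intervals. On the first and the last of them $\theta\le C\sqrt m$, so these contribute at most $Cm^\gamma$ to the length.

For one of the others, $I_k=[t_k,t_{k+1}]$, let $D_k$ be the drop on $B_k\cup B_{k+1}$ and let $\delta_k=\delta(f(t_k))$. We may ignore those with $D_k=0$. By \eqref{short},
\begin{equation}\label{Ik}
\ell(x|_{I_k})\le C(D_k+\delta_k)^\gamma .
\end{equation}
We claim that there is a constant $0<c_0\le\frac12$ such that
\begin{equation}\label{claim}
D_k<c_0\delta_k\quad\Longrightarrow\quad P\ge\delta_k^{1-\gamma}/C\ \text{ on }I_k .
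\end{equation}
Let $c\in\mathcal C$ be nearest to $|f(t_k)|$, and suppose $D_k\le\delta_k/2$.

\emph{Case 1: $|f(t_k)|>c$ and $\delta_k\le\delta_*$, where $\delta_*$ is a small constant.} On $I_k$ we have $\delta_k/2\le|f|-c\le2\delta_k$. By \eqref{eta}, \eqref{Ik} and the choice of $t_k$, we also have $Q\le C\delta_k^\gamma$ on $I_k$. We fix $\delta_*$ so small that Lemma~\ref{lem:loj}(i) applies. It gives the conclusion of \eqref{claim}.

\emph{Case 2: $|f(t_k)|<c$ or $\delta_k>\delta_*$.} At $t_k$ we have $\delta_k\le C(P^2+Q^2)$, by Lemma~\ref{lem:loj}(ii) or by compactness. Since $Q(t_k)^2\le c_0\delta_k/\eps_*$, for small $c_0$ we get $P(t_k)^2\ge\delta_k/C\ge C_1^2D_k$. Step~2 gives $P\ge\sqrt{\delta_k}/C$ on $I_k$. This proves \eqref{claim}.

If $D_k<c_0\delta_k$, then \eqref{claim} gives $\ell(x|_{I_k})\le CD_k\delta_k^{\gamma-1}$. Otherwise \eqref{Ik} gives $\ell(x|_{I_k})\le CD_k^\gamma$. The interval $f(B_k\cup B_{k+1})$ has length $D_k$, and $\delta\le\delta_k+D_k$ on it. So in both cases
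\begin{equation}\label{integral}
\ell(x|_{I_k})\le C\int_{f(B_k\cup B_{k+1})}\delta(\tau)^{\gamma-1}\,d\tau .
\end{equation}
Almost every $\tau$ lies in at most two of these intervals. Since $\mathcal C$ is finite, the sum over $k$ is at most $C\int_{-m}^m\delta^{\gamma-1}\le Cm^\gamma$.

\step{5} \emph{Proof of Proposition~\ref{prop:direction}.} We have $\|\dot x\|_\Lambda\le|\beta|/\Lambda$. By Step~4, the times at which $P\ge P_0$ thus contribute at most $C/(\Lambda P_0)$ to $\ell_\Lambda(x)$.

Fix $\delta_0>0$. By \eqref{integral}, the intervals $I_k$ with $\delta_k,D_k\le\delta_0$ contribute at most $C\delta_0^\gamma$ in total. On those with $\delta_k>\delta_0$ and $D_k<c_0\delta_k$, the function $P$ is bounded below in terms of $\delta_0$. The remaining ones have $D_k\ge c_0\delta_0$, so their number is bounded in terms of $\delta_0$. Hence it suffices to prove the proposition for short intervals with drop at most $D_0$.

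By Step~2 we may assume $P\le C_1\sqrt{D_0}$ there, and so obtain $(y,b)$ as in Step~3. In the rescaled time, the set $\{d\le\sqrt\Lambda\}$ contributes at most $C/\sqrt\Lambda$. A minimizer $\zeta$ for $\|\dot y\|_\Lambda$ has norm at most $\Lambda|\dot y|\le C\Lambda$, so $\|\dot x\|_\Lambda\le\|\dot y\|_\Lambda+C\Lambda e^{-\kappa d}$. Therefore
\[
\ell_\Lambda(x)\le\ell_\Lambda(y)+C/\sqrt\Lambda+C\Lambda e^{-\kappa\sqrt\Lambda}.
\]
By the induction hypothesis, $\ell_\Lambda(y)\to0$ uniformly. This completes the induction. \qed

\section{Long cylinders and punctures}\label{sec:cyl}

In this section we carry the length estimate over to vortices and prove Theorem~\ref{thm:puncture}. We fix $K,\sigma>0$ and write $\bar\rho(s)=\max_t\rho(s,t)$.

\subsection{Approximation by trajectories}

As in \cite{MT,Song}, we use a gauge in which the connection is constant on the middle circle. The twisted Poincar\'e inequality below also appears in \cite{Song,CS}.

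\begin{proposition}\label{prop:neck}
Let $\alpha\in\tf$ and $k=\exp\alpha$. There are $\eps,\kappa,C>0$ with the following property. Let $(\Psi,u)$ solve \eqref{temporal} on $I\times S^1$ with $\Psi(s_*,\cdot)\equiv\alpha'\in\tf$, and let $0\le r\le\bar\rho$ be continuous on $I$. Suppose that
\[
|\del_t\rho|,\ |\rho-r|\le Ke^{-\sigma d},\qquad
|\alpha'-\alpha|,\ \max|\del_su|,\ \max\rho,\ \int_I\bar\rho\ \le\ \eps .
\]
Then there is a trajectory $(y,b)$ of weight $r$ in $M^k\times\g^k$ with $b(s_*)=\alpha'-\alpha$ and
\[
|u(s,t)-\exp(-t\alpha)y(s)|\le Ce^{-\kappa d(s)} .
\]
Moreover $\int_I\max_t|\del_su|\,ds\le C$.
\end{proposition}

\begin{proof}
Put $v=\exp(t\alpha)u$ and $\psi=\Ad_{\exp(t\alpha)}(\Psi-\alpha)$. The pair $(\psi,v)$ solves \eqref{temporal} on $I\times\R$, and shifting $t$ by $1$ acts on it by $k$. All norms below are therefore periodic in $t$, and we integrate over $t\in[0,1]$. We have $\psi(s_*,\cdot)\equiv\alpha'-\alpha$, so $|\psi|\le C\eps$. Put $w=\del_tv$ and $\chi=\del_t\psi$. Then $|w|\le C\eps$.

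Let $\nabla$ be an invariant connection on $TM$ preserving the metric and $J$. Differentiating \eqref{temporal} in $t$ gives
\begin{equation}\label{lin}
|\nabla_sw+J\nabla_tw|\le C\eps|w|+C|\chi|,\qquad|\del_s\chi|\le C\eps|w|+Ce^{-\sigma d},
\end{equation}
and $\chi(s_*,\cdot)=0$. Since $v(s,t+1)=kv(s,t)$, the curve $v(s,\cdot)$ has a Fourier expansion with frequencies in a discrete set depending only on $k$. Hence $\|\del_tv\|\le C\|\del_t^2v\|$ in $L^2(0,1)$. As $\del_t^2v=\nabla_tw+O(|w|^2)$, for small $\eps$ we obtain
\begin{equation}\label{poincare}
\|w(s,\cdot)\|_{L^2}\le C\|\nabla_tw(s,\cdot)\|_{L^2}.
\end{equation}

Let $0<\kappa\le\min\{1,\sigma/2\}$ and $\zeta=e^{\kappa d}\min\{d,1\}\,w$. Write $\|\cdot\|$ for the norm of $L^2(I\times[0,1])$. In the next three displays $C$ is independent of $\kappa$ and $\eps$. The section $\zeta$ vanishes over $\del I$. Integration by parts gives
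\[
\|\nabla\zeta\|^2\le\|\nabla_s\zeta+J\nabla_t\zeta\|^2+C\eps^2\|\zeta\|^2,
\]
the last term coming from the curvature of $\nabla$. With \eqref{lin} and \eqref{poincare} this yields
\[
\|\zeta\|+\|\nabla\zeta\|\le C(\kappa+\eps)\|\zeta\|+C\|e^{\kappa d}\chi\|+C .
\]
Integrating from $s_*$, we see that $e^{\kappa d}|\chi|$ is bounded by the convolution in $s$ of $e^{\kappa d}|\del_s\chi|$ with $e^{-\kappa|s|}$. By Young's inequality,
\[
\|e^{\kappa d}\chi\|+\max_se^{\kappa d}\|\chi(s,\cdot)\|_{L^2}\le C\kappa^{-1}(\eps\|\zeta\|+1).
\]
Choose first $\kappa$ and then $\eps$ small. It follows that $\|\zeta\|+\|\nabla\zeta\|\le C$. The one-dimensional Sobolev inequalities in $s$ and in $t$ now give
\begin{equation}\label{decay}
\|w(s,\cdot)\|_{L^2}+\|\chi(s,\cdot)\|_{L^2}\le Ce^{-\kappa d},\qquad\int_Ie^{2\kappa d}\max_t|w|^2\,ds\le C .
\end{equation}

Thus $(v,\psi)(s,t)$ is within $Ce^{-\kappa d}$ of $(v,\psi)(s,0)$ for $0\le t\le1$. We have $\dist(p,M^k)\le C|kp-p|$ for all $p\in M$. Taking $t=1$, we find $y_*\in M^k$ within $Ce^{-\kappa d(s_*)}$ of $v(s_*,0)$. Let $(y,b)$ be the trajectory of weight $r$ with value $(y_*,\alpha'-\alpha)$ at $s_*$. It stays in $M^k\times\g^k$, which is invariant under \eqref{ode}.

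The curve $(v,\psi)(\cdot,0)$ solves \eqref{ode} up to an error $\mathcal E\le\max_t|w|+Ce^{-\sigma d}$. By \eqref{decay} and Lemma~\ref{lem:shadow}, $|v-y|+|\psi-b|\le Ce^{-\kappa d}$. Hence $|\del_su|\le|\dot y|+|w|+Ce^{-\kappa d}$, and the last assertion follows from Theorem~\ref{thm:length} and \eqref{decay}.
\end{proof}

\begin{corollary}\label{cor:length}
There are $\eps_0,C>0$ such that every solution of \eqref{temporal} on $I\times S^1$ with $|\del_su|+\rho\le\eps_0$ and $|\del_t\rho|\le Ke^{-\sigma d}$ satisfies
\[
\int_I\max_t|\del_su|\,ds\le C\Bigl(1+\int_{I\times S^1}\rho\Bigr).
\]
\end{corollary}

\begin{proof}
Every connection on $S^1$ is gauge equivalent to $\alpha'\,dt$ with $\alpha'$ in a fixed compact subset of $\tf$. Cover this set by finitely many of the balls $|\alpha'-\alpha|<\eps$ of Proposition~\ref{prop:neck}, and let $\eps_0$ be the smallest radius. We have $\int\bar\rho\le\int\rho+2K/\sigma$. Cut $I$ into at most $1+\eps_0^{-1}\int\bar\rho$ intervals on each of which $\int\bar\rho\le\eps_0$. Passing to a subinterval only decreases $d$, so the proposition applies to each piece with $r=\bar\rho$.
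\end{proof}

\subsection{Local compactness}

We recall two standard facts. Neither requires the area forms to be positive.

\begin{lemma}\label{lem:local}
Let $(A_\nu,u_\nu)$ be vortices of bounded energy on an exhausting sequence of open subsets of a surface, for complex structures and area forms that converge in $C^\infty_{\rm loc}$.
\begin{enumerate}[leftmargin=1cm]
\item If $|d_{A_\nu}u_\nu|$ is locally uniformly bounded, then a subsequence converges to a vortex in $C^\infty_{\rm loc}$, up to bundle isomorphisms.
\item Otherwise a subsequence, rescaled about a convergent sequence of points, converges in the same sense to a nonconstant $J$-holomorphic plane with the trivial connection. Its energy is at least a constant $\hbar>0$ depending only on $(M,\omega,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the argument of \cite[Thm.\,3.2]{CGMS}. The curvatures are locally bounded, so on small disks there are Coulomb gauges in which $A_\nu$ is bounded in $W^{1,p}$, $p>2$ \cite{Weh}. In these gauges \eqref{vortex} is elliptic. Bootstrapping bounds all derivatives of $(A_\nu,u_\nu)$ and of the transition functions, and the local limits patch together.

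For (ii), rescale by means of Hofer's lemma \cite[Lemma 4.6.4]{MS} and apply (i). The rescaled area forms tend to zero, so the limit connection is flat. The energy bound follows from removal of singularities and energy quantization for $J$-holomorphic spheres \cite[Sec.\,4.1]{MS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:puncture}}

For any solution of \eqref{temporal}, define the parallel transport $k(s,t)\in G$ by $\del_tk=-\Psi k$ and $k(s,0)=1$. Then $h(s)=k(s,1)$, and \eqref{temporal} gives
\begin{equation}\label{holonomy}
|k(s,t)^{-1}u(s,t)-u(s,0)|\le\max_t|\del_su|,\qquad h^{-1}\del_sh=\int_0^1\rho\,\mu(k^{-1}u)\,dt,
\end{equation}
for $0\le t\le1$.

Under the hypotheses of the theorem, $\rho\to0$ with all derivatives as $s\to\infty$. The translates of the vortex have energy tending to zero on compact sets, so Lemma~\ref{lem:local} shows that $\max_t|\del_su|\to0$. Corollary~\ref{cor:length}, applied to $[s_0,T]$ with $s_0$ large and $T\to\infty$, shows that $\max_t|\del_su|$ is integrable. Since $\bar\rho$ is integrable too, $\Psi(s,\cdot)$ converges uniformly to some $\Psi_\infty$. Hence $(u(s,0),h(s))$ has a limit $(x,h)$, and $hx=x$ by \eqref{holonomy}.

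Let $k_\infty(t)$ be the parallel transport of $\Psi_\infty$. Put $v=k_\infty^{-1}u$ and $\psi=\Ad_{k_\infty^{-1}}(\Psi-\Psi_\infty)$. Then $v(s,\cdot)\to x$ uniformly by \eqref{holonomy}. With $a_+(s)=\int_s^\infty\bar\rho$ we have
\[
\psi(s,t)=\int_s^\infty\rho\,\mu(v)\,ds'=a_+(s)\bigl(\mu(x)+o(1)\bigr)+O(e^{-\sigma s}).
\]
The vector $Y=X_{\mu(x)}(x)$ is fixed by $h$, and $v(s,1)=h^{-1}v(s,0)$. So $\int_0^1\langle\del_tv,Y\rangle\,dt=0$ in the ambient representation, and
\[
-\int_0^1\langle J\del_sv,-Y\rangle\,dt=\int_0^1\langle\del_tv+X_\psi(v),Y\rangle\,dt=a_+(s)\bigl(|Y|^2+o(1)\bigr)+O(e^{-\sigma s}).
\]
The left side is integrable in $s$. If $\int a_+=\int s\bar\rho$ is infinite, then $Y=0$. This says that $x$ is a critical point of $|\mu|^2$. \qed

\section{Convergence modulo necks}\label{sec:bubble}

In this section we construct the refinement in Theorem~\ref{thm:main}. As observed in \cite{MT}, bubbles in the necks can have arbitrarily small energy. We bound their number by their length.

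\begin{proposition}\label{prop:bubble}
In the situation of Theorem~\ref{thm:main} there are a subsequence, a refinement and a vortex $(A,u)$ of finite energy on $S$ such that \emph{(Map)} and \emph{(Stability)} hold, and on every neck
\begin{equation}\label{quiet}
\max_t|\del_su_\nu(s_\nu,t)|\to0\qquad\text{whenever }d(s_\nu)\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
We use conformal metrics on $\Sigma_\nu$ that equal $ds^2+dt^2$ on the necks and converge on compact subsets of $S$. We choose them anew after each move (R2), and pass to subsequences freely.

\step{1} We make $|d_{A_\nu}u_\nu|$ uniformly bounded, following the scheme of \cite{BEHWZ}. Suppose $|d_{A_\nu}u_\nu(z_\nu)|\to\infty$. If $z_\nu$ lies in a neck and $d(z_\nu)\to\infty$, apply (R1) there. In either case we may assume that $z_\nu$ converges in $S$. Now apply (R2) with the rescaling given by Lemma~\ref{lem:local}(ii) near the limit point.

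On the new component $\C$ the vortices converge to a limit of energy at least $\hbar$, and later moves do not affect this. Compact subsets of distinct components are disjoint in $\Sigma_\nu$ for large $\nu$, so the process stops. Each cylinder added in this step has received a third puncture.

\step{2} Let $\eps_0$ be as in Corollary~\ref{cor:length}. If $\max_t|\del_su_\nu(s_\nu,t)|\ge\eps_0/2$ with $d(s_\nu)\to\infty$, apply (R1) at $s_\nu$. This preserves the bound of Step~1. By Lemma~\ref{lem:local}(i), the vortices on $\R\times S^1$ with $\Omega=0$ that obey this bound and the energy bound, and satisfy $\max_t|\del_su(0,t)|\ge\eps_0/2$, have energy bounded away from zero. So this process stops too.

By (A2) there is now an $R$ such that $|\del_su_\nu|+\rho_\nu\le\eps_0$ on $\{d\ge R\}$ for large $\nu$. By Corollary~\ref{cor:length} and (A1),
\begin{equation}\label{totallength}
\sup_\nu\int_{\{d\ge R\}}\max_t|\del_su_\nu|\,ds<\infty .
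\end{equation}

\step{3} If \eqref{quiet} still fails along some $s_\nu$, apply (R1) again. The limit on the new cylinder has $\rho=0$, $|\del_su|\le\eps_0$ and $\del_su\not\equiv0$. In a suitable gauge $\Psi\equiv\alpha'\in\tf$. Apply Proposition~\ref{prop:neck} on $[-T,T]$ and let $T\to\infty$. We find $u(s,t)=\exp(-t\alpha)y(s)$, where $y$ is a complete nonconstant negative gradient line of $\mu_\beta$ and $\beta=\alpha'-\alpha\in\tf$.

Such a line joins two different components of $M^\beta$. A torus action on $M$ has finitely many isotropy groups, so only finitely many sets $M^\beta$ occur. Hence $\ell(y)$ is bounded below by a positive constant depending only on the action and the metric. By \eqref{totallength} the process stops.

Lemma~\ref{lem:local}(i) now gives (Map), and $E(A,u)<\infty$ by Fatou's lemma. (Stability) holds by construction.
\end{proof}

\section{Gromov compactness}\label{sec:gromov}

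We now pass to the limit in the necks. We first treat general admissible area forms, then the two cases of Theorem~\ref{thm:chains}, and finally the energy identity without (A3).

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

Take the refinement and the vortex $(A,u)$ of Proposition~\ref{prop:bubble}. Theorem~\ref{thm:puncture} applies at all punctures of $S$ and of $\Sigma_\nu$.

\step{1} Let $R_\nu\to\infty$ so slowly that two conditions hold. The energy of $(A_\nu,u_\nu)$ outside the sets $\{d\ge R_\nu\}$ tends to $E(A,u)$. On the part $[0,R_\nu]\times S^1$ of each end, the profiles of $(A_\nu,u_\nu)$ and $(A,u)$ differ uniformly by $o(1)$.

Fix a neck and put $I_\nu=\{d\ge R_\nu\}$. If the neck is an unpaired end, truncate $I_\nu$ so far out that the remaining energy and the remaining length of the profile are below $1/\nu$. This affects no limit, so we may take $I_\nu$ compact. By \eqref{quiet}, $\max|\del_su_\nu|\to0$ on $I_\nu\times S^1$.

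\step{2} Let $(x_\nu,h_\nu,a_\nu)$ be the profile over $I_\nu$. Its length is bounded, by Corollary~\ref{cor:length}, \eqref{holonomy} and (A1). After reparametrization over $[0,1]$ the profiles are uniformly Lipschitz, so a subsequence converges uniformly to a Lipschitz path $(x,h,a)$. By \eqref{holonomy},
\[
|h_\nu x_\nu-x_\nu|=o(1),\qquad h_\nu^{-1}\dot h_\nu=\dot a_\nu\bigl(\mu(x_\nu)+o(1)\bigr).
\]
The derivatives converge weakly, so the first three conditions in \eqref{path} hold. (Connectedness) follows from the choice of $R_\nu$. The inverse appears there because the gluing reverses $t$.

\step{3} Cut $I_\nu$ into boundedly many pieces as in the proof of Corollary~\ref{cor:length}. Choose $R'_\nu\to\infty$ with $R'_\nu\max|\del_su_\nu|\to0$, and discard the points within $R'_\nu$ of the endpoints of the pieces. On the discarded set the length of $x_\nu$ tends to zero. On what remains of each piece, $x_\nu$ is uniformly $o(1)$-close to a trajectory, by Proposition~\ref{prop:neck}.

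So $x$ is a concatenation of finitely many uniform limits of reparametrized trajectories. The length $\ell_\Lambda$ is lower semicontinuous under uniform convergence. Hence Proposition~\ref{prop:direction} gives $\ell_\Lambda(x)\to0$ as $\Lambda\to\infty$. The distance from $\dot x$ to $\{JX_\xi(x)\mid\xi\in\g\}$ is at most $\|\dot x\|_\Lambda$, so it vanishes almost everywhere. Thus $(x,h,a)$ is a connecting path, and (Neck) holds.

\step{4} The energy on $I_\nu\times S^1$ has two terms. The first is
\[
\int|\del_su_\nu|^2\le\max|\del_su_\nu|\cdot\int_{I_\nu}\max_t|\del_su_\nu|\,ds\longrightarrow0 .
\]
By \eqref{holonomy} and the invariance of $|\mu|$, the second is
\[
\int\rho_\nu|\mu(u_\nu)|^2=\int|\mu(x_\nu)|^2\,da_\nu+o(1)\longrightarrow\int_0^1|\mu(x)|^2\,da .
\]
This proves (Energy). \qed

\subsection{Proof of Theorem~\ref{thm:chains}}

In both cases $\int_{I_\nu}\bar\rho_\nu\to0$, so $a$ and $h$ are constant. Choose gauges with $\Psi_\nu(s_*,\cdot)\equiv\alpha_\nu\to\alpha$ in $\tf$. Then $h=\exp(-\alpha)$. Proposition~\ref{prop:neck} applies to all of $I_\nu$, with $r=0$ in case (i) and $r=\rho_\nu$ in case (ii). As in Step~3 above, $x$ is a limit of trajectories of that weight in $M^h\times\g^h$. In case (i) they have $\beta_\nu=\alpha_\nu-\alpha\in\tf$.

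Replace $M$ by a component of $M^h$, and $G$ by the identity component of the centralizer of $h$. It remains to show that such a sequence of trajectories $(x_\nu,\beta_\nu)$ has a subsequence converging, up to reparametrization, to a chain of the stated kind.

\step{1} We recall how gradient lines break. Suppose that translates of a sequence of curves converge locally uniformly to a curve of finite length. On subintervals exhausting its domain slowly enough, they converge up to reparametrization to the completed curve. We may then \emph{split off} this limit and consider only the complementary intervals.

Now let $F$ be a function with finitely many critical values. Consider curves in a compact set such that every sequence of translates subconverges to a negative gradient line of $F$, and such that $F$ is nonincreasing along them up to $o(1)$. Assume that these gradient lines have finite length. Each complete nonconstant one lowers $F$ by at least the smallest gap between critical values. So, for a subsequence, there is a finite maximal family of sequences of centers with nonconstant limits, whose distances from each other and from the endpoints tend to infinity. Split off these limits and the limits at the two endpoints. By maximality, $|\nabla F|\to0$ uniformly on the remaining intervals.

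\step{2} Suppose that $\beta_\nu\to\xi\in\Sph$ uniformly and $\int r_\nu\to0$. By \eqref{tworates}, Step~1 applies with $F=\mu_\xi$. On each remaining interval, act by elements of $G$ tending to the identity so that $\beta_\nu(s_*)\in\g^\xi$. Lemma~\ref{lem:reduce} then applies with $\theta\to0$. So on these intervals we may replace $(x_\nu,\beta_\nu)$ by trajectories of the same weight in $M^\xi\times\g^\xi$.

\step{3} \emph{Proof of (i).} Here we may take $G$ to be the maximal torus. If $\beta_\nu=0$ along a subsequence, the limit is constant. Otherwise let $\xi_1=\lim\beta_\nu/|\beta_\nu|$. Let $\beta'_\nu$ be the component of $\beta_\nu$ orthogonal to $\xi_1$, put $\xi_2=\lim\beta'_\nu/|\beta'_\nu|$, and continue, passing to subsequences, until the remainder vanishes. After rescaling, Step~2 splits off finitely many gradient lines of $\mu_{\xi_1}$. It leaves gradient lines of $\mu_{\beta_\nu}$ in $M^{\xi_1}$, where $X_{\beta_\nu}=X_{\beta'_\nu}$. Induction on the number of vectors $\xi_j$ proves (i).

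\step{4} \emph{Proof of (ii).} We use induction on $\dim G$. The weight is $\lambda^2$, where $\lambda=l/\cos(l(s-c))$, or $\lambda=1/|s-c|$ and $l=0$. This class is preserved by translation and rescaling. By cutting at the minimum of $\lambda$ and reversing time if necessary, we may assume that $\lambda$ decreases on the interval $[s^-,s^+]$. We omit the index $\nu$. The function $p=-\dot\lambda/\lambda\ge0$ satisfies
\[
\dot p=-\lambda^2,\qquad p^2=\lambda^2-l^2,\qquad\text{so that}\qquad\int_s^{s^+}\lambda^2\le\lambda(s).
\]
Rescale so that $|\beta(s^+)|+\lambda(s^+)=1$. Then $l\le1$ and $|\beta|\le1+C\lambda$. Translate so that $0$ is the first point with $\lambda\le2$. Along a subsequence the values of $(x,\beta,\lambda,p)$ at $0$ converge. Hence the trajectories converge to a trajectory whose weight is zero or again in our class. Split it off. At most two intervals remain.

A remaining interval on the right begins at a point $R_\nu\to\infty$. Since $R_\nu\lambda(R_\nu)^2\le2$, we have $\lambda\to0$ and $\int\lambda^2\to0$ on it. So $\beta$ converges uniformly to a unit vector $\xi$. Step~2 reduces the problem to the group $G^\xi/H$ of Section~\ref{sec:length}, acting on components of $M^\xi$. Trajectories for that group lift to trajectories for $G$, by integrating the second equation in \eqref{ode}. So the induction hypothesis applies.

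On a remaining interval on the left, $\min\lambda\to\infty$. Hence $\lambda/p\to1$ and $\zeta=\beta/p$ is bounded. In the time $\tau$ with $d\tau=p\,ds$,
\[
\frac{dx}{d\tau}=-JX_\zeta(x),\qquad\frac{d\zeta}{d\tau}=-\frac{\lambda^2}{p^2}\bigl(\mu(x)-\zeta\bigr).
\]
Thus $F(x,\zeta)=\langle\mu(x),\zeta\rangle-\frac12|\zeta|^2$ is nonincreasing, and translates subconverge to negative gradient lines of $F$. Under $s=e^\tau$ and $\beta=\zeta/s$, these lines are trajectories of weight $s^{-2}$. The critical values of $F$ are the numbers $\frac12|b|^2$ with $b\in\mathcal B$. Since $F$ is locally analytic, near the critical points of value $F_0$ it satisfies the \L ojasiewicz gradient inequality $|F-F_0|^{1-\gamma}\le C|\nabla F|$ \cite[Prop.\,6.8]{BM}. So bounded gradient lines have finite length, and Step~1 applies. On each interval that remains, $F$ tends uniformly to a critical value $F_0$, and the length is at most $C\max|F-F_0|^\gamma\to0$. \qed

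\begin{remark}
Suppose, as in \cite{Ott}, that the surface and the area form are fixed and the vortices are smooth at the marked points. Then every neck lies in a coordinate disk and, suitably oriented, its circle at $s$ encloses area $O(e^{-4\pi s})$. By \eqref{holonomy} we may take $\alpha=0$ and $|\alpha_\nu|\le Ce^{-4\pi s_*}$ above. The approximating gradient lines then have length $O(s_*e^{-4\pi s_*})$. So all connecting paths are constant with $h=1$, and we recover the connected bubble trees and the energy identity of \cite{Ott}.
\end{remark}

\subsection{The energy identity without rotational symmetry}

\begin{proposition}\label{prop:noA3}
In Theorem~\ref{thm:main}, replace \emph{(A3)} by the assumption $\int_{\Sigma_\nu}\Omega_\nu\to\int_S\Omega$. Then, for a subsequence and a refinement, \emph{(Map)} and \emph{(Stability)} hold and $E(A_\nu,u_\nu)\to E(A,u)$.
\end{proposition}

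\begin{proof}
Step~1 of the proof of Proposition~\ref{prop:bubble} does not use (A3). Fix a neck. Since no area is lost, \eqref{holonomy} shows that, for a subsequence, all holonomies $h_\nu(s_\nu)$ with $d(s_\nu)\to\infty$ converge to the conjugacy class of one element $\exp(-\alpha)$. By Proposition~\ref{prop:neck} with $\rho=0$ and $\alpha'=\alpha$, a limit cylinder with $|\del_su|\le\eps$ has $\del_su\equiv0$. So Step~2 of that proof, with this $\eps$ in place of $\eps_0$, already yields \eqref{quiet}, (Map) and (Stability).

Choose compact intervals $I_\nu$ as in Section~\ref{ss:main}, so that the energy outside the cylinders $I_\nu\times S^1$ tends to $E(A,u)$. Choose gauges with $\Psi_\nu(s_*,\cdot)\equiv\alpha_\nu\to\alpha$, and define $k$, $v$ and $\psi$ as in Proposition~\ref{prop:neck}. Then $\psi(s,\cdot)$ and $\del_tv(s,\cdot)$ tend to zero in $L^1(0,1)$, uniformly in $s\in I_\nu$. By \eqref{temporal},
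\[
|\del_sv|^2+\rho|\mu(v)|^2=\omega(\del_sv,\del_tv)-\del_s\langle\mu(v),\psi\rangle ,
\]
and the integral of the last term tends to zero. The map $v$ takes values in a small tubular neighborhood of $M^k$, with $k$-invariant projection $\pi$. There $\omega=\pi^*\omega+d\vartheta$ for a $k$-invariant form $\vartheta$. The integral of $v^*d\vartheta$ tends to zero by Stokes' theorem. The map $\pi\circ v$ is a cylinder of uniformly short loops. Its symplectic area is the difference of the local symplectic actions of its two boundary loops \cite[Sec.\,4.4]{MS}, and so tends to zero as well.
\end{proof}

\end{document}
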